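\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\l{\lambda}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\newcommand{\step}[1]{\par\vskip 4mm\noindent\underline{\bf #1}\par\nopagebreak\smallskip}

\title{Sharp growth conditions for transience of Rademacher series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(n)=a_1X_1+\dots+a_nX_n$, where the $a_n$ are positive numbers and the $X_n$ are independent random signs. We prove that the bounds $cn^\a\le a_n\le Cn^\b$ force transience if and only if $\a>1/2$ and $\b\le 2\a^2+\a$. We also give a necessary and sufficient condition for transience when the steps run through the positive integers with arbitrary multiplicities. The same condition makes every non-decreasing integer sequence with these multiplicities transient. On the other hand, a recurrent walk can have non-decreasing integer steps of arbitrarily fast growth.
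\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent random variables, each equal to $+1$ or $-1$ with probability $1/2$, and put $\F_n=\sigma(X_1,\dots,X_n)$. Following Bhattacharya and Volkov~\cite{BV}, we associate with a deterministic sequence ${\bf a}=(a_1,a_2,\dots)$ of positive numbers the {\em ${\bf a}$-walk}
$$
S(0)=0,\qquad S(n)=a_1X_1+\dots+a_nX_n .
$$
\begin{defn}
The ${\bf a}$-walk is {\em transient} if $|S(n)|\to\infty$, and {\em recurrent} if $S(n)=0$ for infinitely many $n$.
\end{defn}

Which growth conditions on ${\bf a}$ guarantee transience? This question grew out of the examples in~\cite{BV}, and it is the first part of Problem~1 of Bhattacharya, Crane and Johnston~\cite{BCJ}. No lower bound on $a_n$ is enough by itself \cite[Theorem 3]{BCJ}, so the natural hypothesis is two-sided:
\begin{align}\label{growth}
cn^\a\le a_n\le Cn^\b\qquad\text{for some $c,C>0$ and all $n$.}
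\end{align}
It is proved in~\cite{BCJ} that~\eqref{growth} gives transience when $\a>1/2$ and $\b-\a$ is small enough, and that it does not when $\a=\b=1/2$. A short proof of transience for smooth sequences of this kind was found by Volkov~\cite{V}. In Section~\ref{sec:poly} we settle the question for all $0<\a\le\b$, including the critical curve. Condition~\eqref{growth} implies transience precisely when
$$
\a>\tfrac12\qquad\text{and}\qquad \b\le 2\a^2+\a .
$$
For example, when $\a=1$ the estimates of~\cite{BCJ} stop short of $\b=1.1$, whereas the true range is $\b\le3$.

Non-decreasing integer sequences behave differently. In~\cite{BV} the walk is shown to be transient for $a_n=\lfloor n^\b\rfloor$, $\b>0$, and recurrent when each positive integer $k$ is repeated $L_k$ times, provided that $L_k$ grows fast and regularly enough. A sufficient condition for transience, covering $a_n=\lfloor(\ln n)^\g\rfloor$ with $\g>1$, is given in~\cite{BCJ}, where the possibility of a general growth criterion for this class is raised. In Section~\ref{sec:int} we classify the walks of~\cite{BV} for {\em arbitrary} $L_k\ge1$ and deduce such a criterion. In Section~\ref{sec:fast} we show that, even in this class, a lower bound on $a_n$ alone never suffices.

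The transience results just quoted rest on Littlewood--Offord theory, that is, on upper bounds for the concentration function
$$
Q(Y)=\sup_y\P(|Y-y|\le1)
$$
of a random variable or vector $Y$. Summing such bounds cannot give our main result, since the lower bounds in~\cite{BCJ} show that $\sum_nQ(S(n))$ may diverge once $\b>2\a>1$. We show instead that a large value of $Q(S(n))$ forces arithmetic structure on the steps. A return of $S$ then requires a walk in $\R^3$ or $\R^2$ to hit a small target. In $\R^3$ this is unlikely enough. In $\R^2$ it is much more likely, but the planar case can arise only on a very sparse set of time scales.

We write $\|x\|$ for the distance from $x\in\R$ to the nearest integer $[x]=\lfloor x+1/2\rfloor$, and $|\cdot|$ for Euclidean norm, cardinality or Lebesgue measure. Positive constants $c,C$ may change from line to line. As in the work of Hal\'asz~\cite{H}, we make repeated use of the inequalities $|\cos\pi x|\le e^{-2\|x\|^2}$ and
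\begin{align}\label{tri}
\Big(\sum_j\|x_j\pm y_j\|^2\Big)^{1/2}\le\Big(\sum_j\|x_j\|^2\Big)^{1/2}+\Big(\sum_j\|y_j\|^2\Big)^{1/2}.
\end{align}
We also need the inequalities of Hoeffding~\cite{Hoe} and Esseen (see \cite[Lemma 7.17]{TV}), in the following form.

\begin{lemma}\label{lem:HE}
Let $v_1,\dots,v_n\in\R^d$, $d\le3$, and $W=\sum_jv_jX_j$.

\noindent{\rm(a)} If $d=1$ and $u>0$, then $\P(|W|\ge u)\le2\exp\big(-u^2/(2\sum_jv_j^2)\big)$.

\noindent{\rm(b)} If $0<r\le1$, then
$\displaystyle Q(W)\le Cr^{-d}\int_{|t|\le r}\exp\Big(-2\sum_j\|\langle v_j,t\rangle\|^2\Big)\dd t$.
\end{lemma}

The next lemma is the usual Fourier argument behind the Kolmogorov--Rogozin inequality.

\begin{lemma}\label{lem:KR}
Let $I$ be an interval of finite positive length.

\noindent{\rm(a)} For $u\ne0$, $\g\in\R$ and $p>0$,
$$
\frac1{|I|}\int_Ie^{-\|ut+\g\|^2/p}\dd t\le\frac{2\sqrt{\pi p}}{\min(1,|u||I|)}.
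$$
{\rm(b)} If $\sum_{j\le n}\|u_jt+\g_j\|^2\le\l$ for all $t$ in a subset of $I$ of measure at least $\d|I|$, where $\l,\d>0$, then $\sum_{j\le n}\min(1,u_j^2|I|^2)\le C\l/\d^2$.
\end{lemma}
\begin{proof}
For (a), cover $I$ by $\lceil|u||I|\rceil$ periods of the integrand; each contributes at most $\sqrt{\pi p}/|u|$ to the integral. For (b), discard the terms with $u_j=0$, let $D$ be the sum to be estimated, and put $p_j=\min(1,u_j^2|I|^2)/D$. By H\"older's inequality and (a),
$$
\frac\d e\le\frac1{|I|}\int_I\prod_je^{-\|u_jt+\g_j\|^2/\l}\dd t
\le\prod_j\Big(\frac1{|I|}\int_Ie^{-\|u_jt+\g_j\|^2/(\l p_j)}\dd t\Big)^{p_j}\le2\sqrt{\frac{\pi\l}D},
$$
which gives the claim.
\end{proof}

\section{Polynomial growth of step sizes}\label{sec:poly}

In this section the $a_n$ are real numbers, and no monotonicity is assumed.

\begin{thm}\label{th:main}
Let $0<\a\le\b$.

\noindent{\rm(a)} If $\a>1/2$ and $\b\le\a(2\a+1)$, then the ${\bf a}$-walk is a.s.\ transient for every sequence satisfying~\eqref{growth}.

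\noindent{\rm(b)} In all other cases there is an integer sequence satisfying~\eqref{growth} for which the ${\bf a}$-walk is a.s.\ recurrent.
\end{thm}

Part (a) uses two estimates for walks with vector steps, which are proved in Appendix~2. In both, $A\ge1$ and $\eps\in(0,1/2)$ are fixed, and
$$
N\le n\le2N,\qquad \ell=\ln N,\qquad W_m=v_1X_1+\dots+v_mX_m .
$$
The integer $N$ is sufficiently large in terms of $A$ and $\eps$, and $C$ depends only on $A$ and $\eps$.

\begin{prop}\label{prop:3d}
Let $K\ge1$ and $v_1,\dots,v_n\in\R^3$, with $|v_j|\le N^A$. Suppose that for every unit vector $\xi$ at least $K\ell^2$ indices $j\le N$ satisfy $|\langle v_j,\xi\rangle|\ge1/2$. Then for every $y\in\R^3$
$$
\P(|W_m-y|\le1\text{ for some }m\in[N,n])\le C\ell/\sqrt K .
$$
\end{prop}

\begin{prop}\label{prop:2d}
Let $v_1,\dots,v_n\in\R^2$. Suppose that for every unit vector $\xi$
$$
\sum_{j\le n}|v_j|^2\le\ell^AN,\qquad\sum_{j\le N:\ |v_j|\le N^{1/2-\eps}}\langle v_j,\xi\rangle^2\ge\ell^{-A}N .
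$$
Let $y_N,\dots,y_n\in\R^2$ be a deterministic sequence which changes value at most $\ell^A$ times. Then
$$
\P(|W_m-y_m|\le1\text{ for some }m\in[N,n])\le C(\ln\ell)/\sqrt\ell .
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
The argument has six steps.

\step{Step 1: Preliminaries}

After increasing $\b$ and rescaling ${\bf a}$, we may assume that
$$
\b=\a(2\a+1),\qquad j^\a\le a_j\le bj^\b\quad\text{for all }j .
$$
It suffices to show, for each fixed $x\in\R$, that a.s.\ $|S(m)-x|\le1$ for only finitely many $m$. Let $N$ run through the large powers of $2$, and put $\ell=\ln N$, so that $\sum_N\ell^{-2}<\infty$. Constants may depend on $\a$ and $b$. We write $u\lessapprox v$ if $u\le\ell^Cv$.

The times $m\in[N,2N]$ with $Q(S(m))<1/(N\ell^2)$ contribute at most $2\ell^{-2}$ to the expected number of visits to $[x-1,x+1]$, so they can be ignored. We therefore consider only those $N$ for which some $n\in[N,2N]$ has $Q(S(n))\ge1/(N\ell^2)$. Let $n=n(N)$ be the largest such $n$, and let
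$$
\A_N=\{|S(m)-x|\le1\text{ for some }m\in[N,n]\}.
$$
By the Borel--Cantelli lemma it is enough to prove that $\sum_N\P(\A_N)<\infty$.

Put $D=\lceil\ell^{12}\rceil$, $t_0=1/(4bD^\b)$, and
$$
\psi(t)=\sum_{j\le n}\|a_jt\|^2,\qquad B=\{t\in[0,t_0]:\ \psi(t)\le\ell\}.
$$
Lemma~\ref{lem:HE}(b) gives $1/(N\ell^2)\le C(|B|/t_0+N^{-2})$, and hence
\begin{align}\label{Blarge}
|B|\gtrapprox1/N .
\end{align}

Let $\kappa(t)$ be the number of $j\le N$ with $a_jt<1/2$. This function is non-increasing, and $\kappa\ge D$ on $[0,t_0]$. Suppose that $t\in[0,t_0]$ and $\psi(t)\le4\ell$. The indices counted by $\kappa(t)$ contribute at least $t^2\sum_{j\le\kappa(t)}j^{2\a}$ to $\psi(t)$, so
\begin{align}\label{tupper}
t\le C\sqrt\ell\,\kappa(t)^{-\a-1/2}.
\end{align}
We call such a $t$ a {\em resonance} if, in addition, $\kappa(t)\le N/2$. In that case some $j\le\kappa(t)+1$ has $a_jt\ge1/2$, and therefore
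\begin{align}\label{tlower}
t\ge c\,\kappa(t)^{-\b}.
\end{align}
If $t$ is not a resonance, then~\eqref{tupper} gives $t\le h:=C\sqrt\ell\,N^{-\a-1/2}$.

\step{Step 2: Resonances on two scales}

Suppose that there are resonances $t_1,t_2$ with $\kappa(t_1)\ge2\kappa(t_2)$; in particular, $t_1<t_2$. For $j\le n$ define
$$
y_j=[a_jt_2],\qquad z_j=[a_jt_1],\qquad v_j=(a_j,\,Gy_j,\,G^2z_j),\qquad\text{where }G=4\max_{j\le n}a_j .
$$
Note that $0\le z_j\le y_j\le a_j\le G/4$. The indices $j\le N$ fall into three classes:
$$
y_j=z_j=0;\qquad\quad y_j\ge1,\ z_j=0;\qquad\quad z_j\ge1 .
$$
Their sizes are $\kappa(t_2)$, $\kappa(t_1)-\kappa(t_2)$ and $N-\kappa(t_1)$, each of which is at least $D$. A unit vector $\xi\in\R^3$ has $|\xi_i|\ge1/2$ for some $i$. For $j$ in the $i$th class, $|\langle v_j,\xi\rangle|$ is then at least
$$
\frac12,\qquad \frac G2-\frac G4,\qquad\text{or}\qquad\frac{G^2}2-\frac{G^2}4-\frac G4,
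$$
according as $i=1$, $2$ or $3$. As $G\ge4$, Proposition~\ref{prop:3d} applies with $K=\ell^{10}$.

Since $\psi(t_1),\psi(t_2)\le4\ell$, Lemma~\ref{lem:HE}(a) shows that outside an event of probability $8/N$ we have
$$
\Big|\sum_{j\le m}y_jX_j-t_2S(m)\Big|\le4\ell,\qquad\Big|\sum_{j\le m}z_jX_j-t_1S(m)\Big|\le4\ell\qquad\text{for all }m\le n .
$$
If also $|S(m)-x|\le1$, then $W_m$ lies within distance $1$ of a point $(x,Gy,G^2z)$, where $y,z$ are integers with $|y-t_2x|\le4\ell+1$ and $|z-t_1x|\le4\ell+1$. There are at most $C\ell^2$ such points, so
$$
\P(\A_N)\le C\ell^2\cdot\ell\cdot\ell^{-5}+8/N\le C\ell^{-2}.
$$
This is summable. It remains to treat the $N$ for which no such pair $t_1,t_2$ exists. We call these $N$ {\em exceptional}.

\step{Step 3: Resonances on one scale}

Let $N$ be exceptional. Resonances do exist, for otherwise $|B|\le h$, which contradicts~\eqref{Blarge} because $\a>1/2$. Let $\kappa_0$ be the least value of $\kappa$ at a resonance. Every resonance has $\kappa(t)<2\kappa_0$, so by~\eqref{tlower} it is at least $\tau_-:=c\kappa_0^{-\b}$. Every $t\in B$ has $\kappa(t)\ge\kappa_0$, so by~\eqref{tupper} it is at most $\tau_+:=C\sqrt\ell\,\kappa_0^{-\a-1/2}$.

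If $t,t'\in B$, then $\psi(|t-t'|)\le4\ell$ by~\eqref{tri}. Thus $|t-t'|<\tau_-$ implies $|t-t'|\le h$. Cutting $[0,\tau_+]$ into half-open intervals of length $\tau_-$, we get
$$
\frac1N\lessapprox|B|\le h\Big(1+\frac{\tau_+}{\tau_-}\Big)\lessapprox N^{-\a-1/2}\kappa_0^{\b-\a-1/2}.
$$
Since $\b-\a-1/2=(2\a+1)(\a-1/2)$, this says that $\kappa_0^{2\a+1}\gtrapprox N$. Consequently there is a $\tau$ such that
\begin{align}\label{tau}
B\subseteq[0,\tau],\qquad N^{-1/2}\le\tau\lessapprox N^{-1/2}.
\end{align}

\step{Step 4: Approximating the steps by multiples of one number}

Let $\eta=2\sqrt{\ell/N}$. For each $t\in B$, at most $N/4$ indices $i\le N$ have $\|a_it\|>\eta$. Hence there is an $i\in(N/2,N]$ such that, with $a=a_i$, the set $B'=\{t\in B:\|at\|\le\eta\}$ has measure at least $|B|/2$.

Put $H=\lceil a\tau\rceil$, so that $H\ge cN^{\a-1/2}$. Write the points of $B'$ as $t=(r+s)/a$, with $(r,s)\in\{0,1,\dots,H\}\times[-\eta,\eta]$. By~\eqref{Blarge} and~\eqref{tau}, the proportion of this box that they occupy is
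$$
\d=\frac{a|B'|}{2\eta(H+1)}\gtrapprox1 .
$$
So for some $r$ they occupy a proportion at least $\d$ of the values of $s$. Lemma~\ref{lem:KR}(b), with $u_j=a_j/a$ and $I=[-\eta,\eta]$, gives
\begin{align}\label{col}
\sum_{j\le n}\min\Big(1,\frac{a_j^2}{a^2N}\Big)\lessapprox1 .
\end{align}

Likewise, for some $s$ the set $R=\{r:(r+s)/a\in B'\}$ has at least $\d(H+1)\ge2$ elements. Two of them differ by a positive integer $q\le\min(H,2/\d)$. Define
$$
M=a/q,\qquad z_j=[a_j/M],\qquad w_j=a_j-Mz_j .
$$
By~\eqref{tri}, $\sum_{j\le n}(w_j/M)^2=\psi(q/a)\le4\ell$. Choose $r_0\in\{0,\dots,q-1\}$ such that $r_0+qk\in R$ for at least $\d H/q$ integers $k\in[0,H/q]$. For these $k$,
$$
\sum_{j\le n}\|kw_j/M+\g_j\|^2\le\ell,\qquad\text{where }\g_j=a_j(r_0+s)/a .
$$
By~\eqref{tri} again, this sum is at most $9\ell$ when $k$ is replaced by any real number in $[k,k+1]$. These unit intervals fill a proportion at least $\d/2$ of $I=[0,H/q+1]$, and $|I|/M\ge\tau\ge N^{-1/2}$. Lemma~\ref{lem:KR}(b) therefore gives
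\begin{align}\label{row}
\sum_{j\le n}\min(1,w_j^2/N)\lessapprox1 .
\end{align}

Let $E=\{j\le n:\max(z_j^2,w_j^2)>N\}$. Since $0\le z_j\le2qa_j/a$ and $q\lessapprox1$, it follows from~\eqref{col} and~\eqref{row} that, for some fixed power $\Lambda$ of $\ell$,
\begin{align}\label{struct}
M\ge N^\a/\Lambda,\qquad|E|\le\Lambda,\qquad\sum_{j\le n,\ j\notin E}(z_j^2+w_j^2)\le\Lambda N .
\end{align}
Finally, let $\nu$ be the largest integer with $b\nu^\b<N^\a/(2\Lambda)$. Then
\begin{align}\label{nu}
N\lessapprox\nu^{2\a+1}\le N,\qquad\text{and}\qquad z_j=0,\ \ w_j=a_j\quad\text{for }j\le\nu .
\end{align}

\step{Step 5: Estimating $\P(\A_N)$ for exceptional $N$}

We apply Proposition~\ref{prop:2d} with $\eps=1/(8\a+4)$, taking $v_j=(z_j,w_j)$ for $j\notin E$ and $v_j=0$ for $j\in E$. Its first hypothesis is contained in~\eqref{struct}.

To check the second, let $J$ be the set of $j\le N$ with $j\notin E$ and $|v_j|\le N^{1/2-\eps}$. It omits at most $\Lambda+\Lambda N^{2\eps}=o(\nu)$ of the indices $j\le N$. For a unit vector $\xi$ put $F=(\sum_{j\in J}\langle v_j,\xi\rangle^2)^{1/2}$. By~\eqref{nu}, the terms with $j\le\nu$ give $F\gtrapprox|\xi_2|\sqrt N$. If $j\in J$ and $j>N/2$, then $a_j>\sqrt N\ge|w_j|$, so $z_j\ge1$. Thus $\sum_{j\in J}z_j^2\ge N/4$, and the triangle inequality yields
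$$
F\ge\tfrac12|\xi_1|\sqrt N-|\xi_2|\sqrt{\Lambda N}.
$$
The two bounds together give $F\gtrapprox\sqrt N$, as needed.

Now condition on $(X_j)_{j\in E}$, and set $x_m=x-\sum_{j\in E,\,j\le m}a_jX_j$. Writing $W_m=(W_m',W_m'')$, we have
$$
S(m)-x=MW_m'+W_m''-x_m .
$$
By Lemma~\ref{lem:HE}(a) and~\eqref{struct}, $\max_{m\le n}|W_m''|\le M/4$ outside an event of probability $4N\exp(-N^{2\a-1}/(32\Lambda^3))\le1/N$. Off this event, $|S(m)-x|\le1$ forces the integer $W_m'$ to equal $[x_m/M]$. It then follows that $|W_m-y_m|\le1$, where
$$
y_m=\big([x_m/M],\ x_m-M[x_m/M]\big).
$$
This sequence changes value at most $\Lambda$ times. Hence, by Proposition~\ref{prop:2d},
\begin{align}\label{excprob}
\P(\A_N)\le C(\ln\ell)/\sqrt\ell .
\end{align}

\step{Step 6: Counting the exceptional $N$}

Let $\theta=\a+1/2>1$. Suppose that $N$ and $N'$ are both exceptional, with $N\le N'\le N^\theta$, and let primes refer to the objects built for $N'$ in Step~4. By~\eqref{nu}, $\nu'\le\sqrt N$. If $j\le\nu'$ and $j\notin E'$, then
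$$
a_j=w_j'\le\sqrt{N'}\le N^{\a/2+1/4}<M/2,
$$
so that $w_j=a_j$ as well. Therefore, by~\eqref{struct} and~\eqref{nu},
$$
N'\lessapprox(\nu')^{2\a+1}\le C\sum_{j\le\nu',\ j\notin E\cup E'}w_j^2\le C\Lambda N .
$$
Thus $\log_2N'-\log_2N\le C\ln\ell$. So, for large $i$, the interval $[\theta^i,\theta^{i+1})$ contains at most $Ci$ integers $k$ for which $2^k$ is exceptional. By~\eqref{excprob}, their total contribution to $\sum_N\P(\A_N)$ is at most $Ci^2\theta^{-i/2}$, which is summable in $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
We use blocks in which two consecutive integers alternate, a device taken from~\cite{BCJ}. Let $N_1=2$, $a_1=a_2=1$, and
$$
N_{k+1}=\begin{cases}2N_k,&\text{if }\a\le1/2;\\ 2\lceil N_k^{\b/\a}\rceil,&\text{if $\a>1/2$ and }\b>\a(2\a+1).\end{cases}
$$
For $N_k<n\le N_{k+1}$ let $a_n$ alternate between $M_k=\lceil N_{k+1}^\a\rceil$ and $M_k+1$. Then~\eqref{growth} holds, and $\E S(N_k)^2\le9N_k^{2\a+1}$. Fix $\l>3$. The event $G_k=\{|S(N_k)|\le\l N_k^{\a+1/2}\}$ has probability at least $1-9/\l^2$.

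A pair of steps in the $k$th block is uniform on $\{\pm(2M_k+1),\pm1\}$. Hence
$$
S(N_k+2m)=S(N_k)+(2M_k+1)U_m'+U_m'',\qquad m\le T:=(N_{k+1}-N_k)/2,
$$
where $U=(U',U'')$ is a simple random walk on $\Z^2$ independent of $\F_{N_k}$. Suppose that $R$ is large, $T\ge2R$, and $y\in\Z^2$ has $|y|\le C\sqrt R$. By the local limit theorem, the expected number of visits of $U$ to $y$ during $[1,T]$ is at least $c\ln(T/R)$. Conditionally on there being a visit, it is at most $C\ln T$. So a visit occurs with probability at least $c\ln(T/R)/\ln T$.

If $\a\le1/2$, write $-S(N_k)=(2M_k+1)y'+y''$ with integers $y',y''$ and $|y''|\le M_k$. On $G_k$ the point $y=(y',y'')$ has norm at most $C\sqrt{N_k}$, and we take $R=N_k/4$. In the other case we take $y=(0,-S(N_k))$ and $R=N_k^{2\a+1}$, so that $\ln(T/R)/\ln T\to1-\a(2\a+1)/\b>0$. In both cases, for large $k$,
$$
\P(S(n)=0\text{ for some }n\in(N_k,N_{k+1}]\mid\F_{N_k})\ge c(\l)\,{\bf1}_{G_k}/k .
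$$
For $u>0$, the event $F_u=\{\sum_k{\bf1}_{G_k}/k\le u\}$ satisfies $\sum_k\P(F_u\cap G_k)/k\le u$, which forces $\P(F_u)\le9/\l^2$. By L\'evy's conditional Borel--Cantelli lemma, the walk is thus recurrent with probability at least $1-9/\l^2$. Now let $\l\to\infty$.
\end{proof}

\section{Non-decreasing integer sequences}\label{sec:int}

Here ${\bf a}$ consists of $L_1$ copies of $b_1$, then $L_2$ copies of $b_2$, and so on, where $b_1<b_2<\dots$ and $L_1,L_2,\dots$ are positive integers. Let $n_k=L_1+\dots+L_k$, and let $I_k=(n_{k-1},n_k]$ be the $k$th block of indices. Put
$$
V_k=\sum_{j\le k}j^2L_j,\qquad p_k=\sqrt{L_k/V_k}.
$$
These quantities do not involve the values $b_k$. For $z\in\Z$, let $\K_z$ be the set of $k$ such that $a_1+\dots+a_n\equiv z\pmod 2$ for some $n\in I_k$. By parity, $z$ cannot be visited during any other block.

\begin{thm}\label{th:int}
{\rm(a)} If $\sum_kp_k<\infty$, then the ${\bf a}$-walk is a.s.\ transient, whatever the $b_k$.

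\noindent{\rm(b)} Let $b_k=k$ for all $k$. Then the probability that $S(n)=z$ infinitely often is $1$ if $\sum_{k\in\K_z}p_k=\infty$, and $0$ otherwise. In particular, the walk is a.s.\ transient if and only if $\sum_kp_k<\infty$.
\end{thm}

\begin{rema}
Thus, for given multiplicities, transience for $b_k=k$ implies transience for every other choice of values. For $a_n=\lfloor n^\b\rfloor$ the order of $p_k$ is $k^{-3/2}$, while for $L_k=2^k$ it is $k^{-1}$. This recovers the corresponding results of~\cite{BV}.
\end{rema}

Let $\rho_n$ be the number of distinct values among $a_1,\dots,a_n$, and let $\psi_n(t)=\sum_{j\le n}\|a_jt\|^2$. For an integer $y\equiv a_{m+1}+\dots+a_n\pmod2$, Fourier inversion reads
\begin{align}\label{inv}
\P(S(n)-S(m)=y)=\int_{-1/2}^{1/2}\cos(\pi yt)\prod_{m<j\le n}\cos(\pi a_jt)\dd t .
\end{align}
The next statement extends the bound $O(n^{-3/2})$ of S\'ark\"ozy and Szemer\'edi~\cite{SS} from distinct steps to arbitrary multiplicities.

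\begin{prop}\label{prop:SS}
With an absolute constant $C$,
$$
\sup_z\P(S(n)=z)\le\int_0^1e^{-\psi_n(t)}\dd t\le\frac C{\sqrt{\rho_1^2+\dots+\rho_n^2}}.
$$
\end{prop}
\begin{proof}
The first inequality follows from~\eqref{inv}. Let $V=\sum_{j\le n}\rho_j^2$. H\"older's inequality for the measure $e^{-\psi_n/2}\dd t$, with weights $\rho_j^2/V$, bounds the integral by
$$
\max_{k\le\rho_n}\int_0^1e^{-\psi_n(t)/2}\exp\Big(-\frac{V\|b_kt\|^2}{2k^2}\Big)\dd t .
$$
Fix $k$, and substitute $t=(r+s)/b_k$ modulo $1$, where $r\in\{0,\dots,b_k-1\}$ and $|s|\le1/2$. The numbers $b_1,\dots,b_k$ are distinct modulo $b_k$. So, for each $s$, the average over $r$ of $|\sum_{j\le k}e^{2\pi ib_jt}|^2$ equals $k$. Hence, for all but a proportion $4/k$ of the values of $r$,
$$
\psi_n(t)\ge\frac1{2\pi^2}\sum_{j\le k}(1-\cos2\pi b_jt)\ge\frac k{4\pi^2}.
$$
The average of $e^{-\psi_n/2}$ over $r$ is therefore at most $C/k$, and the $k$th integral is at most $(C/k)\int_\R e^{-Vs^2/(2k^2)}\dd s\le C/\sqrt V$.
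\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Fix $z$ and let $A_k=\{S(n)=z\text{ for some }n\in I_k\}$. The constants $c,C$ in this proof are absolute.

\step{Step 1: Upper bound for one block}

Stop the walk at its first visit to $z$ in $I_k$. By Chebyshev's inequality, with conditional probability at least $3/4$ it finishes the block at a point $z+b_ku$, where $u$ is an integer with $|u|\le2\sqrt{L_k}$. Therefore
\begin{align}\label{block}
\P(A_k\mid\F_m)\le7\sqrt{L_k}\,\sup_y\P(S(n_k)-S(m)=y)\qquad\text{for }m\le n_{k-1}.
\end{align}
Taking $m=0$ and using Proposition~\ref{prop:SS}, we get $\P(A_k)\le Cp_k$. This proves (a) and the convergent case of (b). The last assertion of (b) will follow from the first, as every $k$ belongs to $\K_0\cup\K_1$. So assume from now on that $b_k=k$ and $\sum_{k\in\K_z}p_k=\infty$.

\step{Step 2: Lower bound for one block}

First we note that, for integers $k\ge0$ and $h\ge2$,
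\begin{align}\label{consec}
\sum_{k<j\le k+h}\|jt\|^2\ge c\,h\min(1,h^2t^2),\qquad0<|t|\le1/2 .
\end{align}
Indeed, the integer $d=\min(\lfloor h/2\rfloor,\lfloor1/(2|t|)\rfloor)$ has $\|dt\|\ge\min(1,h|t|)/4$. It remains to sum the inequality $\|dt\|^2\le2\|jt\|^2+2\|(j+d)t\|^2$ over $k<j\le k+h-d$.

Fix $m$ and the values of $X_1,\dots,X_m$, and let $\P'$ and $\E'$ denote conditional probability and expectation. Let $n\in I_k$ satisfy $a_1+\dots+a_n\equiv z\pmod2$, and put $\sigma_n^2=\sum_{j\le n}a_j^2$. Then $k^3/3\le\sigma_n^2\le V_k$. We apply~\eqref{inv} with $y=z-S(m)$ and let $k\to\infty$.

The range $|t|\le1/(2k)$ contributes $(\sqrt{2/\pi}+o(1))/\sigma_n$, by the substitution $t=u/\sigma_n$ and dominated convergence. Elsewhere $\psi_n(t)\ge ck$ by~\eqref{consec}, so the modulus of the integrand is at most $e^{m/2-2\psi_n(t)}\le e^{m/2-ck}e^{-\psi_n(t)}$. As $\rho_j=a_j$, Proposition~\ref{prop:SS} shows that this range contributes $o(1/\sigma_n)$. Hence $\P'(S(n)=z)\ge1/(2\sqrt{V_k})$ for large $k$.

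If $k\in\K_z$, then at least $L_k/3$ of the times in $I_k$ have the required parity. Given $A_k$, the expected number of visits to $z$ during $I_k$ is at most $\sum_{i=1}^{L_k}i^{-1/2}\le2\sqrt{L_k}$. Consequently
\begin{align}\label{lower}
\P'(A_k)\ge p_k/12\qquad\text{for all large }k\in\K_z .
\end{align}

\step{Step 3: Two blocks}

We claim that for $l>k$
\begin{align}\label{two}
\P(A_l\mid\F_{n_k})\le C\sqrt{\frac{L_l}{V_l-V_k}}+\frac C{(l-k)^{3/2}}.
\end{align}
We may assume that $h=l-k\ge2$. By~\eqref{inv} and~\eqref{block}, the left side is at most $14\sqrt{L_l}\int_0^{1/2}e^{-2\varphi(t)}\dd t$, where $\varphi(t)=\sum_{k<j\le l}L_j\|jt\|^2$. For $t\le1/(2l)$ we have $\varphi(t)=(V_l-V_k)t^2$, which gives the first term. For larger $t$, write $t=(r+s)/l$ with an integer $1\le r\le l$ and $|s|\le1/2$. By~\eqref{consec},
$$
2\varphi(t)\ge L_ls^2+c\,h\min(1,h^2r^2/l^2).
$$
So this range contributes at most $Cl^{-1}\sum_{r=1}^l\big(e^{-ch}+e^{-ch^3r^2/l^2}\big)\le Ch^{-3/2}$, proving~\eqref{two}.

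\step{Step 4: The second moment}

Let $\K=\{l\in\K_z:p_l\ge l^{-2}\}$. The sum of $p_l$ over $\K$ is still infinite. Fix $k$, and consider $l\in\K$ with $l>k$. If $V_l>2V_k$, the first term in~\eqref{two} is at most $Cp_l$. Otherwise, with $x_j=V_j/V_k-1$, we have $1\ge x_l\ge l^2L_l/V_l\ge l^{-2}$, and so
$$
\sqrt{\frac{L_l}{V_l-V_k}}=\frac1l\sqrt{\frac{x_l-x_{l-1}}{x_l}}\le l^{-3/4}\sqrt{\frac{x_l-x_{l-1}}{x_l^{3/4}}} .
$$
By the Cauchy--Schwarz inequality, these terms add up to at most $\big(\sum_ll^{-3/2}\int_0^1x^{-3/4}\dd x\big)^{1/2}$, which is a finite constant.

Take any large $k_0$, and then $k_1$ so large that $\Pi:=\sum_{k\in\K\cap[k_0,k_1]}p_k\ge1$. Let $Y$ count the $k\in\K\cap[k_0,k_1]$ for which $A_k$ occurs. The estimates above give $\E'Y^2\le C\Pi\,\E'Y$, and~\eqref{lower} gives $\E'Y\ge\Pi/12$. Thus
$$
\P'(Y>0)\ge(\E'Y)^2/\E'Y^2\ge c .
$$
Since $k_0$ was arbitrary, $\P(A_k\text{ i.o.}\mid\F_m)\ge c$ for every $m$. By L\'evy's zero--one law, $\P(A_k\text{ i.o.})=1$.
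\end{proof}

\begin{corollary}\label{cor:growth}
Let ${\bf a}$ be a non-decreasing sequence of positive integers, and let $g(n)=\ln n\,(\ln\ln n)^\g$ with $\g>2$. The ${\bf a}$-walk is a.s.\ transient under either of the following conditions:

\noindent{\rm(a)} $\rho_n\ge g(n)$ for all large $n$;

\noindent{\rm(b)} $a_n\ge g(n)$ for all large $n$, and $a_{n+1}^2\ln a_{n+1}=o(a_1^2+\dots+a_n^2)$.

\noindent Both statements are false for $\g=2$.
\end{corollary}
\begin{proof}
Put $d_k=k$ in case (a) and $d_k=b_k$ in case (b), and let $U_k=\sum_{j\le k}d_j^2L_j$. We claim that, for each $z$,
\begin{align}\label{dk}
\P(A_k)\le C\sqrt{\frac{L_k}{U_k}}=\frac C{d_k}\sqrt{\frac{U_k-U_{k-1}}{U_k}} .
\end{align}
In case (a) this is Step~1 above. In case (b), write $\sigma_m^2=\sum_{j\le m}a_j^2$, and choose $m_0$ such that $\sigma_m^2\ge16a_{m+1}^2\ln a_{m+1}$ for $m\ge m_0$. Let $\l\ge1$ and $t_\l=e^{-\l}/(2a_{m_0})$. If $1/(2a_n)<t\le t_\l$, then $1/(2a_{m+1})<t\le1/(2a_m)$ for some $m\in[m_0,n)$, and
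$$
\psi_n(t)\ge t^2\sigma_m^2\ge4\ln a_{m+1}>4\l .
$$
So, by~\eqref{tri}, two points of $\{\psi_n\le\l\}$ that are within $t_\l$ of each other are within $1/(2a_n)$, and hence within $2\sqrt\l/\sigma_n$. The measure of this set in $[0,1]$ is thus at most $Ce^\l\sqrt\l/\sigma_n$. Summing over integer $\l$ gives $\int_0^1e^{-2\psi_n}\dd t\le C/\sigma_n$, and~\eqref{dk} follows from~\eqref{inv} and~\eqref{block}.

In both cases $d_k\ge g(n_k)$ for large $k$, so $\ln U_k\le2\ln d_k+\ln n_k\le Cd_k(\ln d_k)^{-\g}$. Also $\sum_{j\le k}(U_j-U_{j-1})/U_j\le1+\ln U_k$. By the Cauchy--Schwarz inequality, the sum of~\eqref{dk} over the $k$ with $2^i<d_k\le2^{i+1}$ is at most $C2^{-i/2}(2^ii^{-\g})^{1/2}=Ci^{-\g/2}$. This is summable in $i$, which proves transience.

For $\g=2$, take $a_1=a_2=1$ and $a_n=\lceil g(n)\rceil$ for $n\ge3$. Then $b_k=k$, and both (a) and (b) hold. Moreover $L_k\ge cn_k/(\ln k)^2$ and $V_k\le k^2n_k$, so $p_k\ge c/(k\ln k)$ for large $k$. All large odd $k$ lie in $\K_0$, so the walk is a.s.\ recurrent by Theorem~\ref{th:int}(b).
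\end{proof}

\section{A rapidly growing recurrent example}\label{sec:fast}

Recurrent examples of arbitrarily fast growth are constructed in~\cite{BCJ}. One has integer steps which are not monotone. The other, which is recurrent in the topological sense, has monotone steps which are not integers. The two requirements can in fact be met at once. In particular, the restriction on jumps in Corollary~\ref{cor:growth}(b) cannot simply be dropped.

\begin{thm}\label{th:fast}
For every function $f:\mathbb N\to\R$ there is a non-decreasing sequence of positive integers, with $a_n\ge f(n)$ for all $n$, such that the ${\bf a}$-walk is a.s.\ recurrent.
\end{thm}
\begin{proof}
We first build a planar walk whose second coordinate moves very rarely, in the spirit of~\cite{BPP}. Let $(y_j)$ be the sequence with $b_k=k$ and $L_k=2^k$. The walk $Y_m=\sum_{j\le m}y_jX_j$ is a.s.\ recurrent by Theorem~\ref{th:int}(b). We can therefore choose $j_1<j_2<\dots$, each the last index of a block, such that $Y$ has a zero in $(j_i,j_{i+1})$ with probability at least $1-2^{-i}$. Put $u_j=1$ for $j\in\{j_1,j_2,\dots\}$ and $u_j=0$ otherwise, and let $U_m=\sum_{j\le m}u_jX_j$.

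Almost surely, $Y$ has a zero in all but finitely many of these intervals. On the $i$th interval $U$ equals $X_{j_1}+\dots+X_{j_i}$, and a.s.\ these sums take every integer value infinitely often. So $(Y,U)$ a.s.\ visits every point of $\{0\}\times\Z$. Hence for each $R$ there is a $T(R)$ such that, with probability at least $1/2$, all the points $(0,s)$ with $s\in\Z$, $|s|\le R$, are visited during $[1,T(R)]$.

Start with any positive integer $a_1\ge f(1)$. Given $a_1,\dots,a_n$, let $T=T(a_1+\dots+a_n)$, choose an integer $q\ge\max(a_n,f(n+1),\dots,f(n+T))$, and put
$$
a_{n+j}=qy_j+u_j,\qquad1\le j\le T .
$$
The sequence remains non-decreasing, because $u_j=1$ only when $y_{j+1}=y_j+1$. The increments $S(n+m)-S(n)$, $m\le T$, have the joint law of $qY_m+U_m$. So, given $\F_n$, the walk has a zero in $(n,n+T]$ with probability at least $1/2$. Iterating the construction and applying the conditional Borel--Cantelli lemma completes the proof.
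\end{proof}

\section*{Appendix 1: A hitting estimate for arbitrary steps}

The following lemma places no restriction on the sizes or directions of the steps. Its proof adapts the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}.

\begin{lemma}\label{lem:hit}
Suppose that either $d=2$ and $L$ is a positive integer, or $d=3$ and $L=1$. Let $v_1,\dots,v_n\in\R^d$ and $W_m=\sum_{j\le m}v_jX_j$, and let $Y$ be a random vector independent of $X_1,\dots,X_n$. Then, with an absolute constant $C$,
$$
\P(|Y+W_m|\le1\text{ for some }0\le m\le n)\le C\,Q(Y)\Big(4^L+\frac1L\sum_j|v_j|^2\Big).
$$
\end{lemma}
\begin{proof}
Fix a smooth function $\phi:\R^d\to[0,1]$ with $\phi(x)=1$ for $|x|\le1$ and $\phi(x)=0$ for $|x|\ge2$. Define
$$
h(x)=\frac1L\sum_{k=1}^L\phi(2^{-k}x),\qquad\Delta(x,v)=h(x+v)-h(x)-\tfrac12\langle v,\nabla h(x)+\nabla h(x+v)\rangle .
$$
Then $h(x)=1$ for $|x|\le2$, and
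\begin{align}\label{hbounds}
\int h\dd x\le C4^L,\qquad\int|\nabla h|^2\dd x\le\frac CL,\qquad\int|\Delta(x,v)|\dd x\le\frac{C|v|^2}L .
\end{align}
The first bound is clear. The second holds because the gradients of the summands live on disjoint annuli and, for $d=2$, have equal $L^2$ norms.

For the third, let $r=2^k$ and $g(s)=\phi((x+sv)/r)$. The $k$th summand of $L\Delta(x,v)$ is
$$
\int_0^1g'(s)\dd s-\frac{g'(0)+g'(1)}2=-\frac12\int_0^1s(1-s)g'''(s)\dd s .
$$
The two sides show that its $L^1$ norm in $x$ is at most $C\min(|v|r^{d-1},|v|^3r^{d-3})$. For $d=3$ and $r=2$ this is at most $C|v|^2$. For $d=2$ it equals $C|v|^2\min(r/|v|,|v|/r)$, whose sum over dyadic $r$ is at most $C|v|^2$. This proves~\eqref{hbounds}.

Let $\mu$ be the product of Lebesgue measure in $x$ and the law of the signs, and put $x_m=x+W_m$. Adding to $Y$ an independent uniform point of the unit ball gives a vector whose density is at most $CQ(Y)$. So the probability in the lemma is at most $CQ(Y)\,\mu(\max_mh(x_m)\ge1)$. Now
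$$
h(x_m)=h(x)+\tfrac12F_m+\tfrac12F_m^*+\sum_{j\le m}\Delta(x_{j-1},v_jX_j),
$$
where
$$
F_m=\sum_{j\le m}X_j\langle v_j,\nabla h(x_{j-1})\rangle,\qquad F_m^*=\sum_{j\le m}X_j\langle v_j,\nabla h(x_j)\rangle .
$$
For fixed $x$, $F_m$ is a martingale. Doob's inequality and~\eqref{hbounds} give
$$
\int\max_mF_m^2\dd\mu\le\frac CL\sum_j|v_j|^2 .
$$
The map $(x,X_1,\dots,X_n)\mapsto(x_n,-X_n,\dots,-X_1)$ preserves $\mu$. In the new variables, $F_m^*-F_n^*$ is the sum $F_{n-m}$ formed with the steps $v_n,\dots,v_1$. Hence $\max_m(F_m^*)^2$ obeys the same bound, with a larger $C$. If $h(x_m)\ge1$, then one of the four terms in its decomposition is at least $1/4$. The lemma now follows from Markov's inequality and~\eqref{hbounds}.
\end{proof}

\section*{Appendix 2: Walks in three and two dimensions}

We write $\preceq$ for the usual order on symmetric matrices, and ${\rm Id}$ for the identity matrix. We use the Brascamp--Lieb inequality in Ball's form~\cite{Ball}: if unit vectors $\theta_j\in\R^d$ and numbers $c_j>0$ satisfy $\sum_jc_j\theta_j\theta_j^\top={\rm Id}$, then for non-negative integrable functions $f_j$
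\begin{align}\label{BL}
\int_{\R^d}\prod_jf_j(\langle\theta_j,t\rangle)^{c_j}\dd t\le\prod_j\Big(\int_\R f_j\Big)^{c_j}.
\end{align}
It was applied to small ball probabilities in~\cite{RV}. The counting by determinants below is familiar from least squares theory; see~\cite{LW}.

\begin{proof}[Proof of Proposition~\ref{prop:3d}]
We define a covariance matrix in which unusually large steps are damped. Let $\Sigma_0=K\,{\rm Id}$, and
$$
s_j=v_j^\top\Sigma_{j-1}^{-1}v_j,\qquad\omega_j=\frac1{\max(1,Ks_j)},\qquad\Sigma_j=\Sigma_{j-1}+\omega_jv_jv_j^\top .
$$
Then $\det\Sigma_j/\det\Sigma_{j-1}=1+\min(s_j,1/K)$, while $\det\Sigma_n/\det\Sigma_0\le(1+2N^{2A+1})^3$. Hence
\begin{align}\label{lev}
\sum_{j\le n}\min(s_j,1/K)\le C\ell .
\end{align}
In particular, $\omega_j=1$ for all but $CK\ell$ indices. Fix $m\in[N,n]$ and let $\Gamma=\sum_{j\le m}\omega_jv_jv_j^\top$. Since $(K\ell^2-CK\ell)/4\ge K$, the hypothesis gives $K\,{\rm Id}\preceq\Gamma$. So $\Sigma_m\preceq2\Gamma$, and the matrix $T=\sqrt K\,\Gamma^{-1/2}$ has norm at most $1$.

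For $j\le m$ with $v_j\ne0$, put $u_j=|Tv_j|$, $\theta_j=Tv_j/u_j$ and $c_j=\omega_ju_j^2/K$. Then $\sum_jc_j\theta_j\theta_j^\top={\rm Id}$ and $\sum_jc_j=3$. As $\Sigma_{j-1}\preceq2\Gamma$, we have $c_j\le2\omega_js_j\le2/K$, and thus $c_j\le2\min(1,u_j^2)/K$. By Lemma~\ref{lem:KR}(a), each function
$$
f_j(t)={\bf1}_{|t|\le1}\exp(-\|u_jt\|^2/c_j)
$$
has integral at most $C/\sqrt K$. Lemma~\ref{lem:HE}(b) and~\eqref{BL} now give
$$
Q(TW_m)\le CK^{-3/2}.
$$

Let $m'\in[m,n]$ be maximal subject to $\sum_{m<j\le m'}s_j<1/K$. Since $\Sigma_j\preceq(1+s_j)\Sigma_{j-1}$, for $m<j\le m'$ we have $\Sigma_{j-1}\preceq e\Sigma_m\preceq2e\Gamma$, and so $|Tv_j|^2\le2eKs_j$. Hence $\sum_{m<j\le m'}|Tv_j|^2\le2e$. Apply Lemma~\ref{lem:hit} to $Y=T(W_m-y)$ and these steps $Tv_j$. As $T$ is a contraction,
$$
\P(|W_i-y|\le1\text{ for some }i\in[m,m'])\le CK^{-3/2}.
$$
Start with $m=N$, restart from $m'+1$, and continue until $n$ is reached. Every interval but the last has $\sum_{m<j\le m'+1}\min(s_j,1/K)\ge1/K$. By~\eqref{lev} there are at most $CK\ell$ intervals, and the proposition follows.
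\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2d}]
Put $\Lambda=\ell^A$, $L=\lceil\sqrt\ell\,\rceil$ and $r_i=4^{iL}N^{1/2-\eps}$. We divide $[N,n]$ into stages $[m_i,m_{i+1})$, beginning with $m_0=N$. Given $m_i$, let
$$
\Gamma_i=\sum_{j\le m_i:\ |v_j|\le r_i}v_jv_j^\top ,
$$
so that $(N/\Lambda)\,{\rm Id}\preceq\Gamma_i\preceq\Lambda N\,{\rm Id}$. Let $m_{i+1}$ be the first $m\le n$ for which
$$
\sum_{m_i<j\le m:\ |v_j|\le r_{i+1}}v_j^\top\Gamma_i^{-1}v_j>1 .
$$
If there is no such $m$, put $m_{i+1}=n+1$ and stop. Otherwise $\det\Gamma_{i+1}\ge2\det\Gamma_i$, because $\det({\rm Id}+H)\ge1+{\rm tr}\,H$ for positive semidefinite $H$. So there are at most $C\ln\ell$ stages, and all the $r_i$ that occur are at most $\sqrt N$. It is enough to show that the probability of a hit during one stage is at most $C/L$.

In the $i$th stage put $K=N/(4\Lambda r_i^2)$ and $T=\sqrt K\,\Gamma_i^{-1/2}$. The norm of $T$ is at most $1/(2r_i)\le1$. The vectors that make up $\Gamma_i$ thus have $|Tv_j|\le1/2$, and so $\sum_{j\le m_i}\|\langle Tv_j,t\rangle\|^2\ge K|t|^2$ for $|t|\le1$. By Lemma~\ref{lem:HE}(b),
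$$
Q(TW_m)\le C/K\qquad\text{for all }m\ge m_i .
$$
Cut the stage into intervals, beginning a new one at each $j$ with $y_j\ne y_{j-1}$ or $|v_j|>r_{i+1}$. The number of intervals is at most
$$
1+\Lambda+\Lambda N/r_{i+1}^2\le3\Lambda N/r_{i+1}^2=12\Lambda^2K\,16^{-L}.
$$
For each interval $[m,m']$, apply Lemma~\ref{lem:hit} to $Y=T(W_m-y_m)$ and the steps $Tv_j$, $m<j\le m'$. By the choice of $m_{i+1}$, the squared lengths of all these steps add up to at most $K$. The probability of a hit during the stage is therefore at most
$$
\frac CK\Big(12\Lambda^2K\,16^{-L}\cdot4^L+\frac KL\Big)\le\frac CL,
$$
since $\Lambda^24^{-L}\le1/L$ for large $N$.
\end{proof}

\end{document}
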